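\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\Od}{\mathbb{O}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\Imm}{\mathrm{Im}\,}
\newcommand{\Ree}{\mathrm{Re}\,}

\begin{document}

\title{Unitarity effects on the sign of the QCD Odderon in elastic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sign of the crossing-odd amplitude in elastic $pp$ and $\bar{p}p$ scattering, before and after unitarization. Fits in the eikonal and $U$-matrix schemes favor the Odderon phase factor $\xi_{\Od}=-1$, whereas an analysis of collider data at low $|t|$ requires the opposite sign. Taking the Odderon from QCD in the leading-log approximation, we first derive $\xi_{\Od}=-1$ at all energies and momentum transfers, for a general three-quark wave function of the proton. We then use the known three-gluon spectrum to show that the evolution gives the Odderon a negative tail at large impact parameter, which we obtain in closed form. As a consequence, absorption by the soft Pomeron reverses the sign of the forward amplitude in every saturating unitarization scheme, and $\rho^{\bar{p}p}>\rho^{pp}$ at sufficiently high energies. The difference obeys an explicit asymptotic formula in which the scheme enters through a single number. At equal total cross section, the $U$-matrix gives twice the eikonal value.
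\end{abstract}

\maketitle

\section{Introduction}

The Odderon is the part of the crossing-odd elastic amplitude that survives at high energies. For an intercept equal to one it is real, and in the forward direction it shows up in the difference
\begin{eqnarray}
\Delta\rho(s)=\rho^{pp}(s)-\rho^{\bar{p}p}(s),
\end{eqnarray}
where $\rho$ is the ratio of the real to the imaginary part of the amplitude. The low value of $\rho^{pp}$ measured at 13 TeV \cite{totem,atlas} has made the sign of $\Delta\rho$ a practical question. The positivity of total cross sections does not restrict this sign. Regge parametrizations therefore contain a phase factor $\xi_{\Od}=\pm1$, which is left to the data.

Maneyro, Luna and Pel\'aez \cite{mlp} fitted data above $\sqrt{s}=10$ GeV in the eikonal and $U$-matrix schemes. In both they obtained a non-zero Odderon coupling only for $\xi_{\Od}=-1$, which in their models means $\Delta\rho>0$. The couplings are between 1.3 and 2.4 times their quoted uncertainties, and the authors note that interference with secondary Reggeons remains a possible origin of the sign. Luna, Ryskin and Khoze \cite{lrk} used a two-channel eikonal above 50 GeV and found $\Delta\rho<0$, contrary to three-gluon exchange. They suggested that the conflict would disappear if the Odderon coupling vanished at $t=0$, so that the Pomeron-Odderon cut dominated \cite{lrk,status}. A recent fit to the dip region does not resolve a stable odd term \cite{lrk26}.

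In QCD, the sign of the Odderon is known at the lowest order \cite{fk,ryskin87}. Higher orders are summed in the leading-log approximation by the BKP equation \cite{bartels,kp}, whose leading solution is that of Bartels, Lipatov and Vacca (BLV) \cite{blv}. Braun \cite{braun} evaluated BLV exchange in $pp$ scattering with a model impact factor and without absorption. He found that it vanishes at $t=0$ and concluded that it does not contribute to $\rho$. Absorption has been studied for parametrized Odderon profiles \cite{ffkt,kmr}, and the evolved Odderon has been compared numerically with elastic data \cite{roa}.

These results leave open the sign of the unitarized amplitude, because a zero at $t=0$ is not enough to fix it. For example, a factorized vertex with a simple zero gives a Born term proportional to $t^{2}e^{rt}$. Its profile is positive at large impact parameter, and a large black disk does not reverse its sign.

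In this paper we determine both signs for the leading-log Odderon. The Born amplitude has $\xi_{\Od}=-1$ to all orders, so the phase factor fitted in Ref.~\cite{mlp} is a consequence of the dynamics. Our main result is that the unitarized forward amplitude nevertheless has $\Delta\rho<0$ at sufficiently high energies, in both schemes and in a large class containing them. The BLV states dominate $\Delta\rho$ despite their zero at $t=0$, and their contribution is given by Eq.~(\ref{main}). The mechanism conjectured in Ref.~\cite{lrk} is thus derived in this approximation, together with its magnitude. The analysis is analytic and involves no fit.

The paper is organized as follows. Section II defines the class of unitarization schemes, and Sec.~III states the properties required of the Pomeron. In Sec.~IV we derive the phase factor and the impact parameter profile of the Odderon. In Sec.~V we obtain the unitarized amplitude, compare it with the fits, and discuss the limits of the result.

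\section{Unitarization Schemes}

We use the normalization of Ref.~\cite{mlp},
\begin{eqnarray}
{\cal A}(s,t)=s\int_{0}^{\infty}b\,db\,J_{0}(bq)\,H(s,b),
\label{amp}
\end{eqnarray}
with $q^{2}=-t$ and $\sigma_{tot}=(4\pi/s)\,\Imm{\cal A}(s,0)$. The even and odd amplitudes are ${\cal A}^{\pm}=({\cal A}^{pp}\pm{\cal A}^{\bar{p}p})/2$. A unitarization scheme expresses the profile as a function $H=f(\chi)$ of the Born term $\chi(s,b)$ \cite{cps}. The eikonal scheme (Es) and the $U$-matrix scheme (Us) are
\begin{eqnarray}
f_{[Es]}(\chi)=i\left(1-e^{i\chi}\right),\quad f_{[Us]}(\chi)=\frac{\chi}{1-i\chi/2}.
\end{eqnarray}

We call a scheme {\it saturating} if $f$ is holomorphic for $\Imm\chi>-1$, with $f(0)=0$ and $f'(0)=1$, and if
\begin{eqnarray}
&&|f'(\chi)|\leq C\,(2+\Imm\chi)^{-1-p}, \label{sat}\\
&&f(\chi)\to ih \quad\textnormal{as}\quad \Imm\chi\to\infty,
\end{eqnarray}
for some $p>0$ and $h>0$. Here and below $C$ denotes a constant whose value is not needed. These conditions imply that $f$ is bounded. By Cauchy's estimate, its derivatives are bounded for $\Imm\chi\geq-3/4$.

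The eikonal scheme has $h=1$ and the $U$-matrix scheme has $h=2$. The class also contains every finite sum
\begin{eqnarray}
f(\chi)=i\sum_{k}p_{k}\left(1-e^{ig_{k}\chi}\right),\quad \sum_{k}p_{k}g_{k}=1,
\end{eqnarray}
with $p_{k},g_{k}>0$, for which $h=\sum_{k}p_{k}$. This covers the quasi-eikonal scheme and the two-channel model of Ref.~\cite{lrk}.

With the Born terms of the two reactions written as $\chi^{+}\pm\chi^{-}$, the even and odd profiles are
\begin{eqnarray}
H^{\pm}=\frac{1}{2}\left[f(\chi^{+}+\chi^{-})\pm f(\chi^{+}-\chi^{-})\right].
\label{Hpm}
\end{eqnarray}

\section{Born amplitudes: Pomeron input}

As in Ref.~\cite{mlp}, the input consists of a soft Pomeron, an Odderon, and secondary Reggeons of both parities:
\begin{eqnarray}
\chi^{+}=\chi_{\Po}+\chi_{+},\quad \chi^{-}=\varphi+\chi_{-},\quad \varphi\equiv\xi_{\Od}\chi_{\Od}.
\end{eqnarray}
Let $Y=\ln(s/s_{0})$. The secondary Reggeons have intercepts below one, so the maximum and the integral over $d^{2}b$ of $|\chi_{\pm}|$ are exponentially small in $Y$.

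We require of the Pomeron only that it produce an expanding absorbing disk. More precisely, let $\Imm\chi^{+}\geq-1/2$ at large $Y$, and let there be a radius $R\to\infty$, with $\ln R=O(\ln Y)$, that has the following property. For each $0<\eta<1$ there is a $\gamma>0$ such that, at large $Y$,
\begin{eqnarray}
&&\Imm\chi^{+}\geq e^{\gamma Y}\quad\textnormal{for}\quad b\leq(1-\eta)R, \label{in}\\
&&\max_{b\geq(1+\eta)R}|\chi^{+}|+\int_{b\geq(1+\eta)R}\!\!d^{2}b\,|\chi^{+}|\leq e^{-\gamma Y}. \label{out}
\end{eqnarray}

For instance, the trajectory $1+\epsilon+\alpha'_{\Po}t$ and the vertex $\beta_{\Po}(0)e^{r_{\Po}t/2}$ give
\begin{eqnarray}
\chi_{\Po}=\frac{i\beta_{\Po}^{2}(0)}{2s_{0}B}\exp\left[\epsilon\left(Y-\frac{i\pi}{2}\right)-\frac{b^{2}}{4B}\right],
\end{eqnarray}
where $B=r_{\Po}+\alpha'_{\Po}(Y-i\pi/2)$. With $R^{2}=4\epsilon Y\,\Ree B$, one has $\ln|\chi_{\Po}|=\epsilon Y(1-b^{2}/R^{2})+O(\ln Y)$ for $b=O(R)$. The phase of $-i\chi_{\Po}$ is at most $\pi\epsilon(1+b^{2}/R^{2})/2+o(1)$ in modulus. All the conditions therefore hold for $0<\epsilon<1/2$, including the case $\alpha'_{\Po}=0$. Any other input satisfying them enters our result only through $R$.

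\section{Born amplitudes: Odderon input}

\subsection{Phase factor}

An Odderon with $\alpha_{\Od}(t)=1$ has signature factor $-ie^{-i\pi/2}=-1$. Its contribution to the $pp$ Born amplitude in Ref.~\cite{mlp} is thus
\begin{eqnarray}
-\xi_{\Od}\,\beta_{\Od}^{2}(t)\,\frac{s}{s_{0}}=\frac{s}{2\pi}\,\tilde{\varphi},\quad
\tilde{\varphi}=\int d^{2}b\,e^{-i{\bf q}\cdot{\bf b}}\,\varphi ,
\label{xi}
\end{eqnarray}
and $\xi_{\Od}=-1$ is the statement that $\tilde{\varphi}$ is positive. We now compute $\tilde{\varphi}(Y,q)$ in the leading-log approximation, with fixed coupling $\ab=3\alpha_{s}/\pi$.

We describe an unpolarized proton by three valence quarks at transverse positions $z=(z_{1},z_{2},z_{3})$, written as complex numbers, and denote the average over $z$ by $\langle\cdots\rangle$. We assume that the distribution is rotationally invariant, is supported in $|z_{j}|\leq r_{0}$, has bounded one-quark densities, and gives zero probability to coincident quarks. It is otherwise arbitrary.

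Two quarks scatter with the matrix $\exp[-ig^{2}T^{a}\otimes T^{a}G(b)]$, where $G(b)=-(1/4\pi)\ln b^{2}$. The $C$-odd singlet appears at third order, through the symmetric part $d^{abc}/12$ of the color average of $T^{a}T^{b}T^{c}$. Since $(-i)^{3}=i$ and $d^{abc}d^{abc}=40/3$, it equals $i\kappa G^{3}$, with
\begin{eqnarray}
\kappa=\frac{g^{6}}{3!}\,\frac{5}{54}=\frac{80}{81}\,\pi^{3}\alpha_{s}^{3}.
\label{kappa}
\end{eqnarray}
In a baryon, color neutrality gives the weights $1$, $-1/2$ and $1$ to gluons attached to one, two and three different quarks. Their sum is the usual impact factor \cite{fk}, which we write as
\begin{eqnarray}
\Phi(k_{1},k_{2},k_{3})&=&\frac{9}{2}\sum_{i}\left\langle e_{i}(k_{1})e_{i}(k_{2})e_{i}(k_{3})\right\rangle, \\
e_{i}(k)&=&e^{-i{\bf k}\cdot{\bf z}_{i}}-\frac{1}{3}\sum_{j}e^{-i{\bf k}\cdot{\bf z}_{j}}.
\end{eqnarray}
The second proton absorbs the opposite momenta and contributes $\Phi(-k)=\Phi^{*}(k)$. The amplitude is therefore a diagonal matrix element,
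\begin{eqnarray}
\tilde{\varphi}(Y,q)&=&\kappa\,(\Phi,e^{-Y{\cal H}}\Phi)_{q}, \label{born}\\
(\Phi',\Phi)_{q}&=&\int\frac{d^{2}k_{1}d^{2}k_{2}}{(2\pi)^{4}}\,\frac{\Phi'^{*}\,\Phi}{k_{1}^{2}k_{2}^{2}k_{3}^{2}}, \label{sp}
\end{eqnarray}
with $k_{1}+k_{2}+k_{3}=q$. The BKP Hamiltonian \cite{bartels,kp} is
\begin{eqnarray}
{\cal H}\Phi=-\sum_{i}\omega(k_{i})\Phi-\frac{\ab}{4\pi}\sum_{i<j}\int\frac{d^{2}k_{i}'}{k_{i}'^{2}k_{j}'^{2}}\,K_{ij}\,\Phi(k'),
\label{bkp}
\end{eqnarray}
where $k_{i}'+k_{j}'=k_{i}+k_{j}$, the third momentum is unchanged, and
\begin{eqnarray}
K_{ij}&=&\frac{k_{i}^{2}k_{j}'^{2}+k_{i}'^{2}k_{j}^{2}}{(k_{i}-k_{i}')^{2}}-(k_{i}+k_{j})^{2},\\
\omega(k)&=&-\frac{\ab}{4\pi}\int\frac{d^{2}l\;k^{2}}{l^{2}(k-l)^{2}}.
\end{eqnarray}
A common infrared regulator is understood; it cancels in the sum.

The kernel $K_{ij}$ is real and symmetric under $k\leftrightarrow k'$. This is the well-known self-adjointness of ${\cal H}$ in the scalar product (\ref{sp}) \cite{lipatovrep}. Hence
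\begin{eqnarray}
\tilde{\varphi}(Y,q)=\kappa\,\big\|e^{-Y{\cal H}/2}\Phi\big\|_{q}^{2}\geq0 ,
\label{pos}
\end{eqnarray}
with equality only if $\Phi$ vanishes identically at that value of $q$. By Eq.~(\ref{xi}), $\xi_{\Od}=-1$. For the BLV states alone, a sum of squares of this kind can be read off from Ref.~\cite{braun}. Equation (\ref{pos}) includes all three-gluon states and needs no knowledge of their spectrum.

At $Y=0$, the profile is an average of cubes of logarithms of quark distances. It is bounded and continuous, and color neutrality makes it $O(b^{-6})$ at large $b$. Therefore $\tilde{\varphi}(0,q)$ is bounded, and being non-negative it is also integrable.

\subsection{Spectral decomposition}

We use two published results on the spectrum of ${\cal H}$.

The first is the BLV solution \cite{blv}. Let ${\cal H}_{2}$ be the BFKL Hamiltonian, given by Eq.~(\ref{bkp}) for two gluons with $\ab/2\pi$ in front of the integral. For an antisymmetric two-gluon function $\Psi$, set
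\begin{eqnarray}
(J\Psi)(k_{1},k_{2},k_{3})=\Psi(k_{1}+k_{2},k_{3})+\textnormal{cyclic}.
\end{eqnarray}
Then ${\cal H}J=J{\cal H}_{2}$. The corresponding eigenvalues are $\ab\lambda_{n}(\nu)$, with $n$ odd, $\nu$ real, and
\begin{eqnarray}
\lambda_{n}(\nu)=2\,\Ree\psi\left(\frac{1+|n|}{2}+i\nu\right)-2\psi(1).
\end{eqnarray}
They increase with $|n|$ and $|\nu|$. In particular, $\lambda_{1}(\nu)=2\zeta(3)\nu^{2}+O(\nu^{4})$ and $\lambda_{3}(0)=2$.

The second is the gap of the remaining states. The lowest of these is the Janik-Wosiek state \cite{jw,kkm,dkkm}, so that on the orthogonal complement of the BLV states
\begin{eqnarray}
{\cal H}\geq\ab\delta,\quad \delta=0.24717.
\label{gap}
\end{eqnarray}
This result comes from the numerical solution of the exact quantization conditions, whose solutions are taken, as usual, to exhaust the spectrum. We do not rederive it. Only the fact that $\delta>0$ matters below.

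Define $\nu_{0}$ by $\lambda_{1}(\nu_{0})=\delta$, and write $\varphi=\varphi_{L}+\varphi_{R}$. Here $\varphi_{L}$ contains the BLV states with $n=\pm1$ and $|\nu|<\nu_{0}$, and $\varphi_{R}$ contains the rest. Equation (\ref{born}) gives $0\leq\tilde{\varphi}_{R}(Y,q)\leq e^{-\ab\delta Y}\tilde{\varphi}(0,q)$. Since $\tilde{\varphi}(0,q)$ is bounded and integrable,
\begin{eqnarray}
\sup_{q}\tilde{\varphi}_{R},\quad \sup_{b}|\varphi_{R}|,\quad \|\varphi_{R}\|_{L^{2}}\;\leq\;Ce^{-\ab\delta Y}.
\label{rest}
\end{eqnarray}

To compute $\varphi_{L}$ we need the norm of the BLV states \cite{blv,bbcv}, which we derive in our conventions. Write $\bar{p}=q-p$ and $\Psi(p)=\Psi(\bar{p},p)=-\Psi(\bar{p})$. The three diagonal and six cross terms in $\|J\Psi\|_{q}^{2}$ give
\begin{eqnarray}
3\int\frac{d^{2}p\,d^{2}k}{(2\pi)^{4}}\left[\frac{|\Psi(p)|^{2}}{p^{2}k^{2}(\bar{p}-k)^{2}}-\frac{2\Psi^{*}(p)\Psi(k)}{p^{2}\bar{k}^{2}(p-k)^{2}}\right].
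\end{eqnarray}
After symmetrization under $(p,k)\to(\bar{p},\bar{k})$, the first term reproduces the trajectories in ${\cal H}_{2}$ and the second reproduces the real kernel. The constant term of that kernel vanishes on antisymmetric functions. Thus $J^{\dagger}J=(3/2\pi\ab){\cal H}_{2}$, and the BLV part of $e^{-Y{\cal H}}$ is
\begin{eqnarray}
\frac{2\pi\ab}{3}\,J\,{\cal H}_{2}^{-1}e^{-Y{\cal H}_{2}}J^{\dagger}.
\label{proj}
\end{eqnarray}

In position space, the charge distribution $e_{i}$ creates the field
\begin{eqnarray}
a_{i}(x)=G(x-z_{i})-\frac{1}{3}\sum_{j}G(x-z_{j}).
\end{eqnarray}
The Odderon amplitude for a dipole $(x,y)$ on the proton \cite{ksw,himm} is proportional to $O=\langle O_{z}\rangle$, where
\begin{eqnarray}
O_{z}(x,y)=\frac{9}{2}\sum_{i}\left[a_{i}(x)-a_{i}(y)\right]^{3}.
\end{eqnarray}
Integrate the scalar product over $d^{2}q/(2\pi)^{2}$. For an antisymmetric and neutral source $\Psi(x,y)$, we obtain
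\begin{eqnarray}
(J\Psi,\Phi)&=&\frac{27}{2}\sum_{i}\int d^{2}x\,d^{2}y\,\Psi^{*}\langle a_{i}^{2}(x)a_{i}(y)\rangle \nonumber\\
&=&-\frac{1}{2}\int d^{2}x\,d^{2}y\,\Psi^{*}\,O .
\end{eqnarray}
Hence $J^{\dagger}\Phi=-\frac{1}{2}\nabla_{x}^{2}\nabla_{y}^{2}O$, with squared norm $\frac{1}{4}\int O\,\nabla_{x}^{2}\nabla_{y}^{2}O$.

We expand $O$ in Lipatov's eigenfunctions \cite{lipatov,lipatovrep},
\begin{eqnarray}
E^{n,\nu}=\left(\frac{X}{|X|}\right)^{n}|X|^{1+2i\nu},\quad X=\frac{1}{y-x_{0}}-\frac{1}{x-x_{0}}, \nonumber
\end{eqnarray}
with coefficients
\begin{eqnarray}
V_{n,\nu}(x_{0})=\int\frac{d^{2}x\,d^{2}y}{|x-y|^{4}}\,O(x,y)\,E^{n,\nu}.
\label{V}
\end{eqnarray}
These functions are complete with the measure $\sum_{n}\int d\nu\,d^{2}x_{0}\,(\nu^{2}+n^{2}/4)/\pi^{4}$. They diagonalize ${\cal H}_{2}$ and the operator $|x-y|^{4}\nabla_{x}^{2}\nabla_{y}^{2}$, the latter with eigenvalue $16[\nu^{2}+(n+1)^{2}/4][\nu^{2}+(n-1)^{2}/4]$. The terms $n=1$ and $n=-1$ contribute equally. With $V_{\nu}\equiv V_{1,\nu}$, Eqs.~(\ref{born}) and (\ref{proj}) give
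\begin{eqnarray}
\varphi_{L}(Y,b)&=&2\int_{-\nu_{0}}^{\nu_{0}}d\nu\,w(\nu)\,e^{-\ab Y\lambda_{1}(\nu)} \nonumber\\
&&\times\int d^{2}x_{0}\,V_{\nu}^{*}(x_{0})V_{\nu}(x_{0}+b),
\label{phiL}\\
w(\nu)&=&\frac{8\kappa}{3\pi^{3}}\,\frac{(\nu^{2}+1/4)(\nu^{2}+1)\,\nu^{2}}{\lambda_{1}(\nu)}.
\end{eqnarray}
The weight is smooth and positive, with $w(0)=\kappa/[3\pi^{3}\zeta(3)]$.

\subsection{Coupling to the proton}

We next find the behavior of $V_{\nu}$ at large $x_{0}$. In this subsection and the next we set $r_{0}=1$, and all estimates are uniform for $|\nu|\leq\nu_{0}$. For a fixed configuration, define
\begin{eqnarray}
W_{\nu}(z)=\int\frac{d^{2}x\,d^{2}y}{|x-y|^{4}}\,O_{z}(x,y)\,(y-x)|y-x|^{2i\nu}.
\label{W}
\end{eqnarray}
This integral is bounded by $C\sum_{i}N(a_{i})^{3}$, where $N$ is the seminorm
\begin{eqnarray}
N(a)^{3}=\int d^{2}x\,d^{2}y\,\frac{|a(x)-a(y)|^{3}}{|x-y|^{3}}.
\end{eqnarray}
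For the dipole field $a=G(x-z_{1})-G(x-z_{2})$, the integral of the numerator at fixed $x-y$ is $O(|x-y|^{2})$ at small separation and bounded at large separation. So $N(a)$ is finite, and it remains finite if a factor $|\ln|x-y||$ is inserted. By scaling, $N(a)^{3}\propto|z_{1}-z_{2}|$. Each $a_{i}$ is a combination of two dipole fields, which gives $|W_{\nu}(z)|\leq C\sum_{j<k}|z_{j}-z_{k}|$.

Both $O_{z}$ and the measure in Eq.~(\ref{V}) are invariant under a M\"obius map of all the points. The map $x\to1/(x-x_{0})$ therefore gives
\begin{eqnarray}
V_{\nu}(x_{0})=\left\langle W_{\nu}\!\left(\frac{1}{z-x_{0}}\right)\right\rangle .
\end{eqnarray}
It follows that $|V_{\nu}|\leq C\sum_{j}\langle|z_{j}-x_{0}|^{-1}\rangle$ is bounded. Moreover, $W_{\nu}$ is translation invariant and satisfies $W_{\nu}(\mu z)=\mu|\mu|^{2i\nu}W_{\nu}(z)$ for complex $\mu$. With $\tau=1/x_{0}$, this yields
\begin{eqnarray}
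V_{\nu}=-\tau^{2}|\tau|^{4i\nu}F_{\nu}(\tau),\quad F_{\nu}(\tau)=\left\langle W_{\nu}\!\left(\frac{z}{1-\tau z}\right)\right\rangle .
\end{eqnarray}

The function $F_{\nu}$ is smooth near $\tau=0$. To see this, extend $x\to x/(1-\tau x)$ from the disk $|x|\leq2$ to a diffeomorphism of the plane which is smooth in $\tau$ and equals the identity for $|x|\geq3$. Use it to change the variables $x$ and $y$ in Eq.~(\ref{W}). The logarithmic singularities return to the points $z_{j}$, and the fields become $a_{i}(x)+B_{i}(\tau,x)$. The functions $B_{i}$ and their $\tau$ derivatives are smooth, uniformly in $z$, and fall as $1/|x|$ with gradient $O(|x|^{-2})$. Their seminorms $N$ are thus bounded. All $\tau$ derivatives of the transformed kernel, Jacobians included, are $O(|x-y|^{-3})$. By H\"older's inequality we may differentiate under the integral any number of times in $\tau$ and $\bar{\tau}$, and also once in $\nu$.

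Rotational invariance gives $F_{\nu}(e^{i\theta}\tau)=e^{-i\theta}F_{\nu}(\tau)$. Hence $F_{\nu}=-c(\nu)\bar{\tau}+O(|\tau|^{3})$, with $c(\nu)=c(0)+O(\nu)$, and
\begin{eqnarray}
V_{\nu}(re^{i\theta})=e^{-i\theta}\left[c(\nu)\,r^{-3-4i\nu}+O(r^{-5})\right].
\label{Vlarge}
\end{eqnarray}
This expansion may be differentiated in $r$. The dependence on $\theta$ is $e^{-i\theta}$ for all $r$.

It remains to find $c(0)$. The product $x_{0}V_{0}(x_{0})$ depends only on $r=|x_{0}|$, so we may average it over the phase of $x_{0}$. The average of $x_{0}/(x_{0}-x)$ is one for $|x|<r$ and zero for $|x|>r$. Using the antisymmetry of $O$, we get
\begin{eqnarray}
x_{0}V_{0}(x_{0})=2\int_{|x|<r<|y|}\frac{d^{2}x\,d^{2}y}{|x-y|^{4}}\,O(x,y).
\end{eqnarray}
Let $r\to\infty$. For $|x|>r/2$ we have $|a_{i}(x)-a_{i}(y)|\leq C\min(|x-y|/r^{2},1/r)$, and this region contributes $O(r^{-3})$. For $|x|<r/2$, dropping $a_{i}(y)=O(1/r)$ causes an error $O(r^{-3}\ln r)$. The $y$ integral is then $\pi r^{2}/(r^{2}-|x|^{2})^{2}$. Since $a_{i}^{3}=O(|x|^{-3})$, comparison with Eq.~(\ref{Vlarge}) gives
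\begin{eqnarray}
c(0)=2\pi\langle I\rangle,\quad I(z)=\frac{9}{2}\sum_{i}\int d^{2}x\,a_{i}^{3}(x).
\label{c0}
\end{eqnarray}

We must make sure that $\langle I\rangle$ does not vanish. In fact,
\begin{eqnarray}
I(z)&=&\frac{3}{64\pi^{2}}\,\Lambda(z), \label{I}\\
\Lambda(z)&=&\sum_{\rm cyclic}d_{1}\ln\frac{d_{1}}{d_{2}}\ln\frac{d_{1}}{d_{3}}+16\,S\,|{\cal L}(u)|. \label{Lambda}
\end{eqnarray}
Here the $d_{j}$ are the squared sides of the quark triangle, $S$ is its area, and $u=(z_{2}-z_{3})/(z_{1}-z_{3})$. The function ${\cal L}(u)=\Imm\mathrm{Li}_{2}(u)+\arg(1-u)\ln|u|$ is the Bloch-Wigner dilogarithm, which has the sign of $\Imm u$ \cite{zagier}. The form (\ref{Lambda}) is suggested by the two-loop vacuum integral \cite{fjj}, and can be verified as follows.

Put $v_{j}=G(x-z_{j})-G(x-z_{3})$ for $j=1,2$. Then
\begin{eqnarray}
\frac{9}{2}\sum_{i}a_{i}^{3}=v_{1}^{3}+v_{2}^{3}-\frac{3}{2}\left(v_{1}^{2}v_{2}+v_{1}v_{2}^{2}\right).
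\end{eqnarray}
The integrals of $v_{1}^{3}$, $v_{2}^{3}$ and $(v_{1}-v_{2})^{3}$ vanish by reflection symmetry, so $I=-3\int d^{2}x\,v_{1}^{2}v_{2}$. By scaling we may take $z=(1,u,0)$. With $\ell_{0}=\ln|u|^{2}$ and $\ell_{1}=\ln|1-u|^{2}$, differentiation with respect to $u$ and $\bar{u}$ gives
\begin{eqnarray}
\partial\bar{\partial}I=\frac{3}{64\pi^{2}}\,(\ell_{1}-\ell_{0})^{2}.
\end{eqnarray}
On the other hand, $\Lambda=\Lambda_{0}+8\,{\cal L}(u)\,\Imm u$, where
\begin{eqnarray}
\Lambda_{0}=(\ell_{1}-\ell_{0})\left(|1-u|^{2}\ell_{1}-|u|^{2}\ell_{0}\right)+\ell_{0}\ell_{1}.
\end{eqnarray}
Using $\partial{\cal L}=(i/4)[\ell_{1}/u+\ell_{0}/(1-u)]$, we find
\begin{eqnarray}
&&\partial\bar{\partial}\Lambda_{0}=(\ell_{1}-\ell_{0})^{2}+Q,\quad 8\,\partial\bar{\partial}({\cal L}\,\Imm u)=-Q, \nonumber\\
&&Q=2\,\Ree\left(\frac{\ell_{1}}{u}+\frac{\ell_{0}}{1-u}\right)+\frac{4(\Imm u)^{2}}{|u|^{2}|1-u|^{2}}.
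\end{eqnarray}
The difference between the two sides of Eq.~(\ref{I}) is thus harmonic for $u\neq0,1$ and continuous at these points. It grows at most as $\ln^{2}|u|$, so it is constant. Since it vanishes at $u=0$, Eq.~(\ref{I}) follows.

Finally, $\Lambda>0$ whenever the three quarks are distinct. We argue as for Schur's inequality and order the sides as $d_{1}\geq d_{2}\geq d_{3}>0$. The first two terms of the cyclic sum add up to
\begin{eqnarray}
\ln\frac{d_{1}}{d_{2}}\left(d_{1}\ln\frac{d_{1}}{d_{3}}-d_{2}\ln\frac{d_{2}}{d_{3}}\right),
\end{eqnarray}
which is non-negative, and positive if $d_{1}>d_{2}$. The third term is non-negative, and positive if $d_{2}>d_{3}$. For an equilateral triangle the area term is positive. We conclude that
\begin{eqnarray}
c(0)=\frac{3}{32\pi}\,\langle\Lambda\rangle>0
\label{cpos}
\end{eqnarray}
for every wave function in our class.

\subsection{Large impact parameters}

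Because of its angular dependence, $V_{\nu}$ is a gradient. We have $V_{\nu}=-2\partial U_{\nu}$, with the bounded radial function
\begin{eqnarray}
U_{\nu}(r)=\int_{r}^{\infty}dr'\,V_{\nu}(r')=\frac{c(\nu)}{m}\,r^{-m}+O(r^{-4}),
\label{U}
\end{eqnarray}
where $m=2+4i\nu$. The $x_{0}$ integral in Eq.~(\ref{phiL}) is then $-\nabla^{2}(U_{\nu}^{*}*U_{\nu})$, where the star between the functions denotes convolution. In momentum space,
\begin{eqnarray}
\tilde{\varphi}_{L}(Y,q)=2q^{2}\int_{-\nu_{0}}^{\nu_{0}}d\nu\,w\,e^{-\ab Y\lambda_{1}}\,|\tilde{U}_{\nu}(q)|^{2}.
\label{phiLq}
\end{eqnarray}
Since $\tilde{U}_{\nu}=O(\ln(1/q))$ at small $q$, this vanishes at $q=0$.

To evaluate the convolution near a given large $b$, we split $U_{\nu}=U_{1}+U_{2}$ with a smooth cutoff, such that $U_{1}=U_{\nu}$ for $r<b/4$ and $U_{1}=0$ for $r>b/3$. The term $U_{1}^{*}*U_{1}$ vanishes near $b$. The Laplacian of $U_{2}^{*}*U_{2}$ is $O(b^{-4})$, because $U_{2}=O(r^{-2})$ and $\nabla^{2}U_{2}=O(r^{-4})$ on $r>b/4$. The two cross terms give
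\begin{eqnarray}
2\,\Ree\int d^{2}x\,U_{1}^{*}(x)\,\nabla^{2}U_{\nu}(b-x).
\end{eqnarray}
Replacing $b-x$ by $b$ changes the second factor by $O(|x|b^{-5})$ and the integral by $O(b^{-4})$. From Eq.~(\ref{U}),
\begin{eqnarray}
\nabla^{2}U_{\nu}(b)&=&m\,c(\nu)\,b^{-4-4i\nu}+O(b^{-6}),\\
\int d^{2}x\,U_{1}^{*}&=&\frac{2\pi c^{*}(\nu)}{m^{*}}\,\frac{b^{4i\nu}-1}{4i\nu}+O(1).
\end{eqnarray}
As $m/m^{*}=1+O(\nu)$, we arrive at
\begin{eqnarray}
\nabla^{2}(U_{\nu}^{*}*U_{\nu})=\frac{\pi|c(\nu)|^{2}}{b^{4}}\,\frac{\sin(4\nu\ln b)}{\nu}+O(b^{-4}).
\end{eqnarray}

We insert this in Eq.~(\ref{phiL}) and define
\begin{eqnarray}
D=2\zeta(3)\,\ab Y .
\end{eqnarray}
The remainder, and the replacement of $w|c|^{2}$ by its value at $\nu=0$, each produce an error $O(b^{-4}Y^{-1/2})$. Replacing the exponential by $e^{-D\nu^{2}}$ and extending the integral to the real line produces an error $O(b^{-4}Y^{-1})$. The remaining integral is
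\begin{eqnarray}
\int d\nu\,e^{-D\nu^{2}}\,\frac{\sin(4\nu\ln b)}{\nu}=\pi\,\mathrm{erf}\left(\frac{2\ln b}{\sqrt{D}}\right).
\end{eqnarray}
Restoring $r_{0}$, we obtain, uniformly for $b/r_{0}$ above a fixed constant,
\begin{eqnarray}
\varphi_{L}=-\frac{C_{\Od}}{b^{4}}\left[\mathrm{erf}\left(\frac{2\ln(b/r_{0})}{\sqrt{D}}\right)+O(Y^{-1/2})\right].
\label{tail}
\end{eqnarray}
By Eqs.~(\ref{kappa}) and (\ref{cpos}), the coefficient is
\begin{eqnarray}
C_{\Od}=2\pi^{2}w(0)\,c(0)^{2}=\frac{5\,\alpha_{s}^{3}\,\langle\Lambda\rangle^{2}}{864\,\zeta(3)}>0 .
\label{CO}
\end{eqnarray}

At all $b$, $\varphi_{L}$ is bounded uniformly in $Y$, since $V_{\nu}$ is square integrable. It is therefore integrable over the plane, and Eq.~(\ref{phiLq}) gives the sum rule
\begin{eqnarray}
\int d^{2}b\,\varphi_{L}(Y,b)=0 .
\label{sumrule}
\end{eqnarray}

\section{Results and conclusions}

\subsection{Odderon Analysis}

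At the Born level, Eq.~(\ref{pos}) establishes $\xi_{\Od}=-1$ for every $s$ and every $t\leq0$. The inequality is strict in the forward direction. Indeed, $\langle I\rangle>0$ is the integral of $\Phi/(k_{1}^{2}k_{2}^{2}k_{3}^{2})$ at $q=0$, so $\Phi$ cannot vanish there identically. This result involves neither the unitarization scheme nor the secondary Reggeons, and it does not use the gap (\ref{gap}).

The shape of the amplitude changes with energy. By Eq.~(\ref{rest}), its forward value falls at least as fast as $s^{-\ab\delta}$ relative to a pole at $j=1$. At fixed small $q\neq0$ and $Y\to\infty$, Eq.~(\ref{phiLq}) and $\tilde{U}_{0}=\pi c(0)\ln(1/qr_{0})+O(1)$ give instead
\begin{eqnarray}
\tilde{\varphi}(Y,q)\simeq C_{\Od}\sqrt{\frac{\pi}{D}}\;q^{2}\left[\ln\frac{1}{qr_{0}}+O(1)\right]^{2}.
\label{smallq}
\end{eqnarray}
The zero seen in Ref.~\cite{braun} for one impact factor is thus general, and it carries a squared logarithm.\footnote{The preprint \cite{braun} quotes an energy dependence $Y^{-3/2}$. When the factor $1/\nu$ in its Eq.~(15) is kept, its Eqs.~(13), (15) and (21) give $Y^{-1/2}$, in agreement with Eq.~(\ref{smallq}).} In impact parameter space, the leading states have a net positive phase at small $b$, which is exactly compensated by the negative tail (\ref{tail}).

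\subsection{Pomeron $\oplus$ Odderon Analysis}

We now unitarize the sum of the two exchanges in an arbitrary saturating scheme. Since $f'$ is bounded, the Reggeon $\chi_{-}$ changes ${\cal A}^{\pm}(s,0)/s$ by an exponentially small amount, and we drop it. As $\varphi$ is real, Eq.~(\ref{Hpm}) becomes
\begin{eqnarray}
H^{-}=\frac{1}{2}\int_{-\varphi}^{\varphi}dx\,f'(\chi^{+}+x).
\label{Hm}
\end{eqnarray}
Separating the Born term in the limit $t\to0$ of Eq.~(\ref{amp}), we have
\begin{eqnarray}
\frac{2\pi}{s}\,{\cal A}^{-}(s,0)=\tilde{\varphi}(Y,0)+\int d^{2}b\,(H^{-}-\varphi).
\label{split}
\end{eqnarray}
The first term is exponentially small by Eqs.~(\ref{rest}) and (\ref{sumrule}).

Fix a small $\eta>0$ and divide the plane into the interior $b<(1-\eta)R$, the exterior $b>(1+\eta)R$, and the ring between them. Equations (\ref{sat}), (\ref{in}) and (\ref{Hm}) give
\begin{eqnarray}
|H^{-}|&\leq&Ce^{-\gamma Y}|\varphi|\quad\textnormal{in the interior}, \nonumber\\
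|H^{-}|&\leq&C|\varphi|\quad\textnormal{in the ring}, \\
|H^{-}-\varphi|&\leq&C|\varphi|\left(|\chi^{+}|+\varphi^{2}\right)\quad\textnormal{in the exterior}. \nonumber
\end{eqnarray}
The last line uses $f'(0)=1$ and the cancellation of the term linear in $x$ in Eq.~(\ref{Hm}).

The area of the disk grows at most as a power of $Y$. The integral of $H^{-}$ over the interior is therefore exponentially small. So are all contributions of $\varphi_{R}$, by Eq.~(\ref{rest}); in the exterior we use $\int|\varphi_{R}|^{3}\leq\sup|\varphi_{R}|\,\|\varphi_{R}\|_{L^{2}}^{2}$. The term containing $|\chi^{+}|$ is exponentially small by Eq.~(\ref{out}). We are left with
\begin{eqnarray}
\frac{2\pi}{s}\,{\cal A}^{-}(s,0)=-\int_{b<(1+\eta)R}\!\!d^{2}b\,\varphi_{L}+{\cal E},
\end{eqnarray}
where, up to exponentially small terms,
\begin{eqnarray}
|{\cal E}|\leq C\int_{\rm ring}d^{2}b\,|\varphi_{L}|+C\int_{\rm ext}d^{2}b\,|\varphi_{L}|^{3}.
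\end{eqnarray}

By the sum rule (\ref{sumrule}), the main term equals the integral of $\varphi_{L}$ over the exterior, where Eq.~(\ref{tail}) applies. We have $1\ll\ln(R/r_{0})\ll\sqrt{D}$, so the error function may be replaced by $4\ln(b/r_{0})/\sqrt{\pi D}$, which is also an upper bound for it. The main term is then
\begin{eqnarray}
-\frac{4\pi C_{\Od}}{\sqrt{\pi D}}\,\frac{\ln(R/r_{0})}{(1+\eta)^{2}R^{2}}\,[1+o(1)].
\end{eqnarray}
Relative to it, the ring contributes $O(\eta)$ and the cubic term tends to zero. Letting first $Y\to\infty$ and then $\eta\to0$, we obtain
\begin{eqnarray}
\frac{{\cal A}^{-}(s,0)}{s}=-\frac{2C_{\Od}}{\sqrt{\pi D}}\,\frac{\ln(R/r_{0})}{R^{2}}\,[1+o(1)].
\label{Aodd}
\end{eqnarray}

The same three regions determine the even amplitude. The profile $H^{+}$ tends to $ih$ in the interior, is bounded in the ring, and is $O(|\chi^{+}|+\varphi^{2})$ in the exterior. Thus ${\cal A}^{+}(s,0)\simeq ishR^{2}/2$ and $\sigma_{tot}\simeq2\pi hR^{2}$. Since ${\cal A}^{+}$ is asymptotically imaginary and ${\cal A}^{-}$ is asymptotically real, $\Delta\rho\simeq2\,\Ree{\cal A}^{-}/\Imm{\cal A}^{+}$. Inserting Eq.~(\ref{CO}) and $\pi D=6\zeta(3)\alpha_{s}Y$, we reach our main result:
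\begin{eqnarray}
\rho^{\bar{p}p}-\rho^{pp}&=&\frac{5\pi^{2}h}{27\zeta(3)}\,\frac{\alpha_{s}^{3}\langle\Lambda\rangle^{2}}{\sigma_{tot}^{2}} \nonumber\\
&&\times\frac{\ln(R/r_{0})}{\sqrt{6\zeta(3)\alpha_{s}Y}}\,[1+o(1)].
\label{main}
\end{eqnarray}
It holds as $s\to\infty$ for every saturating scheme, every Pomeron input of Sec.~III, and every wave function of Sec.~IV, given the spectrum (\ref{gap}).

The right-hand side is positive. Absorption removes the positive core of the Odderon and leaves its negative tail, so the forward amplitude has the sign opposite to its Born term. The proton enters only through the area $\langle\Lambda\rangle$ defined by Eq.~(\ref{Lambda}). The scheme enters only through $h$, and at equal $\sigma_{tot}$ the $U$-matrix value is asymptotically twice the eikonal one. For $R\propto Y$, the difference falls as $Y^{-9/2}\ln Y$. This is slower than any power of $s$, so secondary Reggeons can neither produce nor cancel it.

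\subsection{Comparison with the fits}

The parametrizations of Ref.~\cite{mlp} do not contain this mechanism. The square of an exponential vertex has a Gaussian profile, and the square of a power-like vertex has a profile that is a convolution of $K_{0}$ functions. Both are positive, so $\varphi$ has the sign of $-\xi_{\Od}$ at every $b$. For a purely absorptive even term $\chi^{+}=i\Omega$,
\begin{eqnarray}
H^{-}_{[Es]}=e^{-\Omega}\sin\varphi,\quad H^{-}_{[Us]}=\frac{\varphi}{(1+\Omega/2)^{2}+\varphi^{2}/4}.
\end{eqnarray}
As long as $|\varphi|<\pi$, the Odderon contribution to $\Delta\rho$ then has the sign of $-\xi_{\Od}$ at every energy, in both schemes. In such models, measuring $\Delta\rho$ amounts to measuring $\xi_{\Od}$. For the QCD Odderon the two signs are different at high energies. The negative $\Delta\rho$ of Ref.~\cite{lrk} is therefore not in itself evidence against $\xi_{\Od}=-1$.

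Equation (\ref{smallq}) suggests a simple way to allow for this in a fit. One keeps $\xi_{\Od}=-1$ and adds to $\beta_{\Od}^{2}(t)$ a term proportional to $-t\,e^{rt}$, with a positive coefficient. Its profile is $-\nabla^{2}v$, where $v(b)$ is a decreasing Gaussian. To first order in this term, its contribution to $2\pi{\cal A}^{-}(s,0)/s$ is
\begin{eqnarray}
-\int d^{2}b\,f'(i\Omega)\,\nabla^{2}v=\int d^{2}b\,\frac{dv}{db}\,\frac{d}{db}f'(i\Omega)<0 .
\end{eqnarray}
The inequality holds at any energy and for any decreasing $\Omega(b)$, in all the schemes listed in Sec.~II.

Three limitations should be kept in mind. First, Eq.~(\ref{main}) relies on the published gap (\ref{gap}), which was obtained numerically. Second, we have combined a soft Pomeron with the Odderon of fixed-coupling QCD with massless gluons. The tail (\ref{tail}) extends to distances at which confinement matters, and we have not shown that Eq.~(\ref{main}) survives the corresponding modification of the gluon propagator. The sign of the Born term is less sensitive, since it requires only a symmetric kernel. Third, the result is asymptotic. It does not locate the energy at which $\Delta\rho$ changes sign, and it does not show that the Odderon accounts for the value of $\rho$ at 13 TeV, where $\ln(R/r_{0})$ is not large. Whether the reversal has already occurred at the LHC can be tested by a fit containing both Odderon terms.

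\end{document}
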